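# Group Testing with Probabilistic Tests: The Optimal Number of Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-adaptive group testing with $N$ items, at most $K$ of them defective, where a defective item affects each of its pools independently with probability $p$. Cheraghchi, Hormati, Karbasi and Vetterli showed that $O(K\log N/p^3)$ tests identify one defective set, and that $O(K^2\log(N/K)/p^3)$ tests identify all defective sets simultaneously. The first bound was later improved to $O(K\log N/p)$.

We determine the number of tests needed for one defective set, including the leading constant, for every fixed $p\in(0,1)$ and all $K\to\infty$ with $K=o(N)$. Above the threshold, a decoder running in time $O(N\log^2N)$ succeeds. Below it, every design and every decoder fail with probability tending to one. For simultaneous recovery with $K=N^\theta$ and $0<\theta<1/2$, we show that $\Theta(K^2/p)$ tests are necessary and sufficient.

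**Index Terms.** Group testing, probabilistic tests, dilution, sharp threshold, spatial coupling.

## I. Introduction

A sparse signal can often be recovered from far fewer measurements than it has coordinates. Group testing [2] is the boolean form of this phenomenon: items are pooled, and a test reports whether its pool contains a defective item. In many applications a defective item does not always make itself felt. A contact with an infected person may fail to transmit a disease, and a faulty component may misbehave only occasionally. Cheraghchi, Hormati, Karbasi and Vetterli [1] studied the model in which each defective item is *active* in each of its pools independently with probability $p$. Their main theorem gives $O(K\log N/p^3)$ tests in the *per-instance* scenario and $O(K^2\log(N/K)/p^3)$ tests in the *universal* scenario.

In this work we ask for the least number of tests over all designs. Let $h$ be the binary entropy, let $Z$ be Poisson with mean $\lambda$, and put
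$$I(\lambda)=h(e^{-p\lambda})-\mathbb E\,h\big((1-p)^Z\big),\qquad J(\lambda)=-\lambda\log(1-pe^{-\lambda}).\tag{1}$$
Logarithms are natural. We show that the per-instance scenario has a sharp threshold at
$$M^*=\min_{0<\lambda\le3/2}\ \max\left\{\frac{K\log(N/K)}{I(\lambda)},\ \frac{K\log K}{J(\lambda)}\right\}\tag{2}$$
(Theorems 3 and 8). Here $\lambda$ is the expected number of defectives in a pool. The first term provides enough information to describe the defective set. The second ensures that every defective item is seen alone in some positive test.

For the universal scenario, Theorems 4 and 9 give
$$\Omega\!\left(\frac{K^2\log N}{p\log(K/p)}\right)\le M\le O\!\left(\frac{K^2}{p}\min\Big\{\log\frac NK,\ (\log_KN)^2\Big\}\right),$$
where the lower bound assumes $K^2/p\le N^{1-\varepsilon}$. For $K=N^\theta$ both sides are $\Theta(K^2/p)$, with constants independent of $p$.

Section II reviews earlier work and Section III fixes the model. Section IV treats an adversarial problem, which Section V uses to construct our designs. Section VI shows that one pool size is enough. Section VII proves the lower bounds, and Section VIII concludes.

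## II. Related Work

The model is also known as the dilution model. Atia and Saligrama [3] obtained $O(K\log N/p^2)$ per-instance tests. The universal bound $O(K^2\log N/p^2)$ is stated in [5], which also adapts the Kautz–Singleton construction [16] to obtain $O(K^2\log^2N/p^2)$ tests. The universal lower bound quoted in [1] is the noiseless bound $\Omega(K^2\log_KN)$ of [17], [18].

The closest work on the per-instance problem is by Arpino, Grometto and Bandeira [4]. They achieve $O(K\log N/p)$ tests and prove a converse of the same order for one Bernoulli design. Their converse involves $I(\lambda)$ at $\lambda=(\log2)/p$. Related capacity computations, in which $K$ is fixed while $N$ grows, appear in [6]. To our knowledge, the optimal constant for $K=N^\theta$ was not known for any $p<1$ and $\theta>0$.

For noiseless tests, the threshold over all designs was found by Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick [7], and (2) reduces to their formula at $p=1$. When the noise acts on the test outcomes, the sharp exact-recovery converses of [8], [9] for $K=N^\theta$ concern particular random designs. The same holds for the threshold-testing converse of [10], and optimality over all designs is left open in [8], [11]. Outcome noise with $K$ linear in $N$ is treated in [12].

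We borrow several ideas. Spatial coupling followed by a cleaning phase comes from [7], [8], and scores conditioned on previously classified items are used in [11]. Correlation inequalities enter group testing converses in [13], [14]. The tilting step in Proposition 7 is that of Shannon, Gallager and Berlekamp [15], and the counting of own subsets in Theorem 9 is classical [18]. The main new ingredients are a block decomposition that handles arbitrarily overlapping pools, a variance bound that works at every sparsity, the analysis in Section VI, and the coupling in Theorem 9.

## III. Problem Definition

A design is an $M\times N$ boolean *contact matrix* $\mathbf M^{(c)}$. We write $i\in t$ if test $t$ contains item $i$. The *sampling matrix* $\mathbf M^{(s)}$ keeps each one of $\mathbf M^{(c)}$ independently with probability $p$. For a defective set $S$, the outcomes are $y_t=\bigvee_{i\in S}\mathbf M^{(s)}_{ti}$. The decoder knows $\mathbf M^{(c)}$, $\mathbf y$, $K$ and $p$. Both the design and the decoder may be randomized.

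- **Per-Instance Design:** each fixed $S$ with $|S|\le K$ is recovered with probability $1-o(1)$, uniformly in $S$.
- **Universal Design:** with probability $1-o(1)$, all $S$ with $|S|\le K$ are recovered under the same sampling matrix.

We write $u=1-p=e^{-a}$, and note that $a\sqrt u\le p$. Let $W_z$ be the law of the outcome of a test with $z$ defectives, so that $W_z(0)=u^z$. Relative entropy is denoted by $D$, and "w.h.p." means with probability $1-o(1)$.

In the per-instance results, $p\in(0,1)$ is fixed, $K\to\infty$ and $K=o(N)$. The functions $I$ and $J$ are continuous, vanish at $0$, and are positive elsewhere. Hence $M^*=\Theta(K\log N)$, and the minimizer in (2) stays bounded away from zero.

We use three standard facts.

- *Harris's inequality* [19]: nonnegative increasing functions $F_k$ of independent variables satisfy $\mathbb E\prod_kF_k\ge\prod_k\mathbb EF_k$.
- *The Efron–Stein inequality* [19]: if $F$ is a function of independent variables and $F^{(j)}$ does not depend on the $j$th, then $\operatorname{Var}F\le\sum_j\mathbb E(F-F^{(j)})^2$.
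- *Poisson approximation* [20]: the total variation distance between $\mathrm{Bin}(n,\pi)$ and $\mathrm{Po}(n\pi)$ is at most $\pi$.

## IV. Adversarial Setting

We first consider correcting an estimate $\hat S$ of $S$ whose errors are few but adversarially chosen. Call a test *private* for $i\in S$ if it is positive and $i$ is its only defective item.

**Definition 1.** Let $\tau>0$. A contact matrix is *$(L,\tau)$-expanding* if, for every set $T$ of at most $L$ items, at most $|T|/2$ items $i$ lie in $\tau$ or more tests that meet $T\setminus\{i\}$.

### A. Cleaning Decoder

In one round, the decoder replaces $\hat S$ by the set of items $i$ that lie in at least $\tau$ positive tests disjoint from $\hat S\setminus\{i\}$.

**Proposition 2.** *Suppose that the contact matrix is $(L,\tau)$-expanding with $L\ge1$, that every defective item has at least $2\tau$ private tests, and that $|\hat S\triangle S|\le L$. Then $\lfloor\log_2L\rfloor+1$ rounds produce $S$.*

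*Proof.* Let $T=\hat S\triangle S$. If the next round omits $i\in S$, then more than $\tau$ private tests of $i$ meet $\hat S\setminus S$. If it includes $i\notin S$, then at least $\tau$ tests of $i$ meet $S\setminus\hat S$. By Definition 1, at most $|T|/2$ errors remain. ∎

## V. Probabilistic Design

By Proposition 2, it is enough to obtain an estimate with $o(K)$ errors from an expanding matrix with many private tests.

**Theorem 3.** *Fix $p\in(0,1)$ and $\varepsilon>0$, and let $K\to\infty$ with $K=o(N)$. There is a per-instance design with at most $(1+\varepsilon)M^*$ tests and decoding time $O(N\log^2N)$.*

*Proof.* It suffices to use $(1+O(\varepsilon))M^*$ tests. Choose $\lambda$ for which the maximum in (2), denoted $M_\lambda$, is at most $(1+\varepsilon)M^*$. By continuity, $\lambda$ can be taken from a finite set independent of $N$, so we treat it as a constant.

*The design.* For a large constant integer $w$, put
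$$\ell=\lceil w/\varepsilon\rceil,\quad m=\Big\lceil\frac{wK}{\ell\lambda}\Big\rceil,\quad d=\Big\lceil\frac{(1+\varepsilon)\lambda M_\lambda}{wK}\Big\rceil,\quad\Delta=wd=\Theta(\log N).$$
For some $\gamma>0$ independent of $w$ and $N$,
$$\Delta I(\lambda)/\lambda\ge\log(N/K)+6\gamma\Delta,\qquad\Delta J(\lambda)/\lambda\ge\log K+\gamma\Delta.\tag{3}$$

Assign the items independently and uniformly to compartments $1,\dots,\ell$. For each level $g=1,\dots,\ell+w-1$, create $d$ layers of $m$ tests. In each layer of level $g$, every item of compartments $g-w+1,\dots,g$ independently joins one uniformly random test. Each item thus joins $\Delta$ tests.

Add $K$ auxiliary tests, each containing every item independently with probability $1/K$. They are negative with probability $(1-p/K)^{|S|}$, so they give an estimate $\hat k\in[0,K]$ with $\hat k=|S|+o(K)$ w.h.p. They have no other use. The total number of tests is $(1+O(\varepsilon))M^*$.

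*The first estimate.* The decoder simulates $\lfloor(K-\hat k)/\ell\rfloor$ dummy defectives in each real compartment. It also simulates $\lfloor K/\ell\rfloor$ dummy defectives in each of the fictitious compartments $2-w,\dots,0$ and $\ell+1,\dots,\ell+w-1$. It draws their tests and activations and ORs their contribution into the outcomes. W.h.p. every compartment now has $(1+o(1))K/\ell$ defectives. Condition on such compartments and on $\hat k$. The layers are then independent.

The compartments are decoded in increasing order. Consider an item of compartment $c$ and one of its tests at level $c+j-1$, where $1\le j\le w$. Let $k$ count the items in that test that belong to compartments before $c$ and are dummies or have been declared defective. With $f=u^ke^{-pj\lambda/w}$, the test contributes
$$\log u\ \text{ if it is negative},\qquad\log\frac{1-uf}{1-f}\ \text{ if it is positive}.\tag{4}$$
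The item is declared defective if its *score*, the sum of its $\Delta$ contributions, exceeds $\log(N/K)+3\gamma\Delta$.

Define the *ideal score* by using the true values of $k$. It is a sum of $\Delta$ independent bounded terms. Put $x=j\lambda/w$. The true $k$ and the number of the remaining defectives in the test, other than the item itself, converge to independent $\mathrm{Po}(\lambda-x)$ and $\mathrm{Po}(x)$ variables. In this limit, (4) is the log-likelihood ratio for the item being defective.

Let $H(x)=\mathbb Eh(f)$, where $f=u^ke^{-px}$ and $k\sim\mathrm{Po}(\lambda-x)$. Then $H(\lambda)-H(0)=I(\lambda)$, and
$$H'(x)=\mathbb E\big[h(f)-h(uf)-pfh'(f)\big]=\mathbb E\,D\big(\mathrm{Ber}(uf)\,\|\,\mathrm{Ber}(f)\big).$$
Since $H'$ is nonnegative and continuous on $(0,\lambda]$, we can fix $w$ so that $\frac1w\sum_{j=1}^wH'(j\lambda/w)\ge I(\lambda)/\lambda-\gamma$.

By (3) and Chebyshev's inequality, the ideal score of a defective item is below $\log(N/K)+4\gamma\Delta$ with probability $o(1)$. For a non-defective item, the exponential of each term has mean $1+o(1)$. By Markov's inequality, its ideal score exceeds $\log(N/K)+2\gamma\Delta$ with probability $o(K/N)$. Call an item *atypical* in either case. W.h.p. there are $o(K)$ atypical items.

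*Expansion.* We claim that for every $\zeta>0$ there is $\delta>0$ such that the layers are w.h.p. $(\delta K,\zeta\Delta)$-expanding. If $T$ violates this, add to it $\lceil|T|/2\rceil$ of the offending items. The resulting set has some size $v\le2\delta K$, and at least $\zeta\Delta v/3$ of its $\Delta v$ incidences lie in tests containing two or more of its items. If the incidences are exposed one at a time, at least $\zeta\Delta v/6$ of them hit an already occupied test. The probability that such a set exists is at most
$$\sum_{v\ge1}N^v\,2^{\Delta v}\,(2\delta K/m)^{\zeta\Delta v/6},$$
which is $o(1)$ for small $\delta$.

For small $\zeta$, a typical item can be misclassified only if at least $\zeta\Delta$ of its tests contain previously misclassified items. Each compartment therefore multiplies the accumulated number of errors by at most $3/2$ and adds $o(K)$. As $\ell$ is constant, the first estimate has $o(K)$ errors.

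*Cleaning.* Return to the original outcomes. The tests of a defective item are independently private, each with probability at least $pe^{-\lambda}-o(1)$. Fewer than $2\zeta\Delta$ of them are private with probability at most
$$\exp\big(\Delta[h(2\zeta)-(1-2\zeta)J(\lambda)/\lambda+o(1)]\big).$$
By (3), this is $o(1/K)$ for small $\zeta$. Proposition 2 now recovers $S$. With the matrix stored as adjacency lists, the first estimate and each cleaning round take time $O(N\Delta)$. ∎

In the universal scenario, it is enough to count the positive tests of each item.

**Theorem 4.** *For $2\le K\le N/2$ and any $p=p(N)\in(0,1]$, there is a universal design with*
$$M=O\Big(\frac{K^2}p\min\{\log(N/K),(\log_KN)^2\}\Big)$$
*tests and decoding time $O(MN)$. The implied constants are absolute.*

*Proof.* For the first bound, set each entry to one independently with probability $1/(8K)$, and let $\mu=pM/(8K)$. Declare an item defective if it lies in more than $\mu/2$ positive tests. The number of active entries of a column is binomial with mean $\mu$. For $i\notin S$, the number of positive tests containing $i$ is binomial with mean at most $\mu/8$. Each falls on the wrong side of $\mu/2$ with probability $e^{-\Omega(\mu)}$. There are at most $N(eN/K)^K$ pairs $(S,i)$, so $\mu=O(K\log(N/K))$ suffices.

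For the second bound, let $r=\lceil\log_KN\rceil$ and take a prime $Q\in[4Kr,8Kr]$. Following [16], identify the items with distinct polynomials of degree less than $r$ over $\mathbb F_Q$. The pool $(x,v)\in\mathbb F_Q^2$ contains those with value $v$ at $x$. Test each pool $\lceil2/p\rceil$ times, and call it positive if any repetition is positive.

By Hoeffding's inequality, an item is active in more than $Q/2$ of its $Q$ pools except with probability $e^{-Q/4}\le N^{-2}$. A non-defective item lies in at most $Kr\le Q/4$ positive pools. Thresholding at $Q/2$ therefore w.h.p. recovers every $S$. ∎

## VI. System Design: The Size of the Pools

A general design may mix pools of different sizes. This section provides the inequalities showing that mixing does not help. For $0<s<1$ and $Z\sim\mathrm{Po}(\lambda)$, define
$$g_s(z)=\sum_yW_{z+1}(y)^sW_z(y)^{1-s},\qquad\bar J(\lambda)=\lambda\sup_{0<s<1}\big[-\log\mathbb Eg_s(Z)\big].$$
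Thus $\bar J(\lambda)/\lambda$ is the Chernoff information that a test carries about one item when all other items are known.

**Proposition 5.** *For all $\lambda\ge0$, we have $\bar J(\lambda)\le J(\min\{\lambda,3/2\})$.*

*Proof.* For $z\ge1$, let
$$d_z=\int_0^1\frac{1-x}{z+x}\,dx=(z+1)\log(1+1/z)-1.$$
Since $\sinh(x)/x$ is increasing, $\frac{1-u^\alpha}{1-u^\beta}\le u^{(\alpha-\beta)/2}\frac\alpha\beta$ for $0<\alpha\le\beta$. Hence
$$D(W_{z+1}\|W_z)=a\int_0^1\frac{u^{z+x}(1-u^{1-x})}{1-u^{z+x}}\,dx\le au\,d_z,$$
$$D(W_z\|W_{z+1})=a\int_0^1\frac{u^z(1-u^x)}{1-u^{z+x}}\,dx\le a\sqrt u\int_0^1\frac{x\,dx}{z+x}\le a\sqrt u\,d_z.$$

Taylor's formula gives $sx+1-s-x^s=s(1-s)\int_1^x(x-v)v^{s-2}dv$. Apply it to $x=W_{z+1}(y)/W_z(y)$ and average under $W_z$. This shows that $(1-g_s(z))/(s(1-s))$ is log-convex in $s$, with the two divergences above as its limits at $s=1$ and $s=0$. Writing $\kappa=au^{(1+s)/2}\le p$, we get
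$$1-g_s(z)\le s(1-s)\kappa d_z\qquad(z\ge1).$$
Also $1-g_s(0)=p-(u^s-u)\le p-(1-s)\kappa$. With $B=B(\lambda)=\sum_{z\ge1}d_z\lambda^z/z!$, it follows that
$$e^\lambda\big(1-\mathbb Eg_s(Z)\big)\le p+(1-s)\kappa(sB-1)\le p\max\{1,(B+3)/4\}.$$
Therefore $\bar J(\lambda)\le-\lambda\log(1-pG(\lambda)/\lambda)$, where $G(\lambda)=\lambda e^{-\lambda}\max\{1,(B+3)/4\}$. Using $d_z\le d_4$ for $z\ge4$ gives $B(3/2)<0.95$. This proves the claim for $\lambda\le3/2$.

Next, $\lambda e^{-\lambda}(B+3)=\mathbb Eb_Z$, where $b_0=0$, $b_1=3$ and $b_{z+1}=(z+1)d_z$. The sequence $b_1,b_2,\dots$ is decreasing, so
$$\frac d{d\lambda}\mathbb Eb_Z=\mathbb E(b_{Z+1}-b_Z)\le e^{-\lambda}\big(3-(3-2d_1)\lambda\big)<0\qquad(\lambda\ge3/2).$$
Thus $G$ is decreasing on $[3/2,\infty)$. Since $-\lambda\log(1-c/\lambda)$ is decreasing in $\lambda$ for fixed $c>0$, the claim follows. ∎

**Proposition 6.** *For $\lambda\in[0,3/2]$, both $I$ and $J$ are concave functions of $1-e^{-p\lambda}$. Moreover, $I$ is nonincreasing on $[3/2,\infty)$.*

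*Proof.* *Concavity of $J$.* We need $J''+pJ'\le0$. With $x=pe^{-\lambda}$, differentiation and $-\log(1-x)\le x/(1-x)$ give
$$J''+pJ'\le\frac x{1-x}\Big[\frac\lambda{1-e^{-\lambda}}-2+p(1-\lambda)\Big].$$
The bracket is nonpositive, because $\lambda/(1-e^{-\lambda})$ is at most $1+\lambda$ on $(0,1]$ and less than $2$ on $[1,3/2]$.

*The derivative of $I$.* Put $\nu=u\lambda$ and $b=e^a-1$. Take independent variables $Z'\sim\mathrm{Po}(\nu)$, $U$ uniform on $[0,1]$, and $V$ with density $ae^{-av}/p$ on $[0,1]$. Note that $V$ is stochastically smaller than $U$.

We have $h(u^z)-h(u^{z+1})=pu^z\,\mathbb E\log(e^{a(z+V)}-1)$. Weighting $\mathrm{Po}(\lambda)$ by $u^z$ gives $e^{-p\lambda}\mathrm{Po}(\nu)$. Hence $I'(\lambda)=pe^{-p\lambda}\Psi(\nu)$, where
$$\Psi(\nu)=\mathbb E\log(e^{a(Z'+V)}-1)-\log(e^{b\nu}-1).\tag{5}$$

Let $\chi(x)=\log\frac{e^x-1}x$. Then $\chi(0)=0$ and $\chi'(0)=1/2$. On $[0,\infty)$, $\chi''$ decreases from $1/12$ to $0$, by the inequality $\cosh y\le(\sinh y/y)^3$. We can write
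$$\Psi(\nu)=\mathbb E\log\frac{Z'+V}\nu+\Xi(\nu),\qquad\Xi(\nu)=\mathbb E\chi(a(Z'+V))-\chi(b\nu)-\chi(a).$$
Convexity of $\chi$ gives $\Xi(0)\le-\chi(a)/2\le-a/4$. Concavity and monotonicity of $\chi'$ give
$$\Xi'(\nu)=a\,\mathbb E\chi'(a(Z'+V+U))-b\chi'(b\nu)\le a\chi'(a\nu+a)-b\chi'(a\nu)\le\frac{a^2}{12}-\frac{b-a}2\le-\frac{a^2}6.\tag{6}$$

Define
$$c_z=\int_0^1\frac{v(1-v)\,dv}{(z+v)(z+v+1)},\qquad\psi(\nu)=\mathbb E\log\frac{Z'+U}\nu.$$
Partial fractions show that $\mathbb E\log(1+\frac1{z+U})=\frac{1+c_z}{z+1}$, and so
$$\nu\psi'(\nu)=-e^{-\nu}\Big(1-\sum_{z\ge0}c_z\frac{\nu^{z+1}}{(z+1)!}\Big).\tag{7}$$
We have $c_0=2\log2-1$ and $c_z\le1/(6z(z+1))$ for $z\ge1$. Consequently $\bar c=\mathbb Ec_{Z'}$ satisfies
$$\bar c\le\min\{\tfrac25,\tfrac59e^{-\nu}\}\qquad(\nu\le3/2).\tag{8}$$

*Concavity of $I$.* It suffices to show that $\Psi'\le0$ on $(0,3/2]$. The distribution function $F$ of $V$ satisfies $F(v)-v\le(a/p-1)v(1-v)$. Indeed, the right side minus the left has a double zero at $0$, a zero at $1$, and a negative third derivative. Also $a/p-1=a\chi'(a)\le a/2+a^2/12$. Integration by parts gives
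$$\mathbb E\log\Big(1+\frac1{z+V}\Big)-\mathbb E\log\Big(1+\frac1{z+U}\Big)\le\Big(\frac a2+\frac{a^2}{12}\Big)c_z.$$
Combining this with (6)–(8),
$$\Psi'\le-\frac{e^{-\nu}}\nu+\bar c+\frac{a\bar c}2-\frac{a^2}8\le-\frac{e^{-\nu}}\nu+\bar c+\frac{\bar c^2}2\le e^{-\nu}\Big(\frac23-\frac1\nu\Big)\le0.$$

*Monotonicity of $I$.* Let $\lambda\ge3/2$. If $p\ge2/3$, then
$$\mathbb E\,a(Z'+V)=p\lambda-(p-au)(\lambda-1/p)\le p\lambda=b\nu.$$
Since $\log(e^x-1)$ is concave and increasing, (5) gives $\Psi(\nu)\le0$.

Now let $p<2/3$. The bounds on $\Xi$ give
$$\Psi(\nu)\le\psi(\nu)-a/4-a^2\nu/6.$$
Summing the series $\psi(\nu)=\mathbb E[(Z'+1)\log(Z'+1)-Z'\log Z']-1-\log\nu$ gives $\psi(3/2)=-0.0109\ldots$ and $\psi(1/2)=0.291\ldots$.

By (7), $\psi$ first decreases and then increases. By Jensen's inequality, $\limsup_{\nu\to\infty}\psi(\nu)\le0$. Thus $\Psi\le\psi\le0$ on $[3/2,\infty)$.

Since $\Psi$ is nonincreasing on $(0,3/2]$, it remains to treat $\nu_0=\frac32e^{-a}\in[\frac12,\frac32]$. On $(0,3/2]$, the bracket in (7) is decreasing, and it is positive by (8). So $\psi$ is convex in $\log\nu$ there, and interpolation gives $\psi(\nu_0)\le-0.01+0.3a$. Finally,
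$$\Psi(\nu_0)\le-0.01+a/20-a^2/12<0.\qquad∎$$

Given any $\lambda_1,\dots,\lambda_M\ge0$, replace each by $\min\{\lambda_t,3/2\}$ and apply Jensen's inequality in the variable $1-e^{-p\lambda}$. Propositions 5 and 6 yield a single $\lambda\in[0,3/2]$ with
$$\sum_tI(\lambda_t)\le MI(\lambda),\qquad\sum_t\bar J(\lambda_t)\le MJ(\lambda).\tag{9}$$

*Remark.* As $p\to0$, we have $I/p\to\mathbb E[Z\log Z]-\lambda\log\lambda$ and $J/p\to\lambda e^{-\lambda}$. For $K=N^\theta$ and small $p$, numerical evaluation gives $M^*\approx1.72\,K\log(N/K)/p$ when $\theta\le0.37$, and $M^*\approx eK\log K/p$ when $\theta\ge0.4$.

## VII. Lower Bounds

### A. Per-Instance Scenario

Suppose that all items but one are known, and that the tests of the remaining item contain $z_t$ other defectives. The difficulty of classifying it is measured by the overlap
$$\phi(z)=\sum_{\mathbf y}\min\Big\{\prod_tW_{z_t+1}(y_t),\ \prod_tW_{z_t}(y_t)\Big\}.$$
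Increasing $z_t$ by one amounts to ORing the outcome with an independent bit. By data processing, $\phi$ and $g_s$ are therefore nondecreasing. Also $\max\{u,1-u^z\}\le g_s(z)\le1$. The next proposition shows that dependence between the pools cannot improve the exponent of the overlap.

**Proposition 7.** *Let items be independently defective, and let $Z_t$ count the defectives in each of $O(\log^5N)$ arbitrary pools. Suppose that all but $(\log N)^{1+o(1)}$ of the pools have $\mathbb EZ_t\ge\Lambda:=(\log\log N)^2$. Then*
$$\mathbb E\phi(Z)\ge N^{-o(1)}\inf_{0<s<1}\prod_t\mathbb Eg_s(Z_t).$$

*Proof.* Call a pool *small* if $\mathbb EZ_t<\Lambda$, and put $z_0=\lceil\Lambda/2\rceil$. Let $\mathcal E$ be the increasing event that all other pools have $Z_t\ge z_0$. It has probability $1-o(1)$ by Chernoff's bound. On $\mathcal E$, those pools are all positive with probability $1-o(1)$ under both hypotheses.

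Split the small pools into $n\le(\log N)^{1/2+o(1)}$ blocks of size at most $b=\lceil\sqrt{\log N}\rceil$. Let $V_k$ be the sorted vector of the values $\min\{Z_t,z_0\}$ in block $k$, and let $\phi_0$ be the overlap of the small pools alone.

Fix possible values $v=(v_1,\dots,v_n)$. If $\mathcal E$ holds and $V_k\ge v_k$ coordinatewise for every $k$, then $\phi(Z)\ge\phi_0(v)/2$. All these events are increasing, so Harris's inequality gives
$$\mathbb E\phi(Z)\ge\tfrac14\,\phi_0(v)\prod_k\Pr[V_k=v_k].$$
There are at most $(b+1)^{n(z_0+1)}=N^{o(1)}$ choices of $v$. Averaging over them,
$$\mathbb E\phi(Z)\ge N^{-o(1)}\sum\min\{P,Q\},$$
where $P$ and $Q$ are the joint laws of the truncated counts and the outcomes under the two hypotheses, *with the blocks made independent*.

Restrict to the common support of $P$ and $Q$. There $L=\log(P/Q)$ is a sum of $n$ block terms, each of size $O(b)$. Let $s$ minimize $\mu(s)=\log\sum P^sQ^{1-s}$ over $[0,1]$, and let $R=e^{-\mu(s)}P^sQ^{1-s}$. This is a product measure with $\mathbb E_RL=\mu'(s)$. The derivative is zero if $s$ is interior, nonpositive if $s=1$, and nonnegative if $s=0$. In each case,
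$$\min\{(1-s)L,-sL\}\ge-|L-\mathbb E_RL|.$$
By Jensen's inequality,
$$\sum\min\{P,Q\}=e^{\mu(s)}\,\mathbb E_R\,e^{\min\{(1-s)L,-sL\}}\ge e^{\mu(s)-O(b\sqrt n)}=N^{-o(1)}e^{\mu(s)}.$$

Finally, for every $0<s<1$, Harris's inequality within each block gives
$$e^{\mu(s)}\ge\prod_{t\text{ small}}\mathbb Eg_s(\min\{Z_t,z_0\})\ge\prod_t(1-u^{z_0})\,\mathbb Eg_s(Z_t).$$
The factors $1-u^{z_0}$ multiply to $1-o(1)$, and continuity of $\mu$ covers the endpoints. ∎

**Theorem 8.** *Fix $p\in(0,1)$ and $\varepsilon>0$, and let $K\to\infty$ with $K=o(N)$. If $M\le(1-\varepsilon)M^*$, then every design and decoder recover a uniformly random set of $K$ defectives with probability $o(1)$.*

*Proof.* All estimates are uniform in the design, so we may take it to be deterministic. Put $\pi=K/N$ and fix a small $\eta>0$.

*Step 1: regularizing the design.* We delete items one at a time. Let $\lambda_t$ be $\pi$ times the current size of test $t$, and define the *weight* of item $i$ as $\sum_{t\ni i}(1+\lambda_t)^{-2}$. First delete any $\lceil\eta N\rceil$ items. Then keep deleting an item of weight above $M/(\eta K)$ as long as one exists.

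Over the whole process, a test contributes at most $\sum_{n\ge1}(1+\pi n)^{-2}\le1/\pi$ to the weights of the deleted items. Hence the second phase deletes at most $\eta N$ items. The remaining set $\mathcal V$ has at least $(1-2\eta)N-1$ items, and
$$\sum_{t\ni i}(1+\lambda_t)^{-2}=O(\log N)\qquad(i\in\mathcal V).\tag{10}$$

From now on, $S$ is the set of defectives in $\mathcal V$, and $\mathbf y$ is the outcome of the tests restricted to $\mathcal V$. Given $|S|$ and $\mathbf y$, one can simulate the deleted items and run the original decoder. Relative to the law in which items of $\mathcal V$ are independently defective with probability $\pi$, the law of $S$ has density
$$\frac{\Pr[\mathrm{Bin}(N-|\mathcal V|,\pi)=K-|S|]}{\Pr[\mathrm{Bin}(N,\pi)=K]}=O(\eta^{-1/2}).$$
It therefore suffices to prove failure under the independent law, for decoders that are told $|S|$.

Tests with $\lambda_t>\log^2N$ are w.h.p. all positive, so we may replace them by empty tests. By (10), every item now lies in $O(\log^5N)$ tests, and the tests of each item, with that item removed, satisfy the hypotheses of Proposition 7.

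Let $\rho=\Pr[S\mid\mathbf y]$ be the posterior probability of the true set. For fixed $\mathbf y$ and fixed internal randomness, the decoder has at most $N+1$ possible outputs. Its success probability is thus at most $\Pr[\rho>N^{-2}]+(N+1)N^{-2}$. We will show that $\rho\le N^{-2}$ w.h.p. if either of the following inequalities fails:
$$\sum_tI(\lambda_t)\ge K\log(N/K)-5\eta K\log N,\tag{11}$$
$$\sum_t\bar J(\lambda_t)\ge K\log K-5\eta K\log N.\tag{12}$$

*Step 2: failure of (11).* Let $Q_t$ be the marginal law of $y_t$, mixed with the uniform law with a small constant weight. Put $Z_t=|S\cap t|$ and
$$\imath=\sum_t\log\frac{W_{Z_t}(y_t)}{Q_t(y_t)}.$$
If the mixing weight is small enough, Poisson approximation gives $\mathbb E\imath\le\sum_tI(\lambda_t)+\eta K\log N$.

Given $S$, the variance of $\imath$ is $O(M)$ and its mean is $F(S)=\sum_tD(W_{Z_t}\|Q_t)$. Changing $Z_t$ from $z$ to $z+1$ changes the $t$th term of $F$ by $O(u^{z/2})$. When $z$ counts the defectives in $t$ other than a given item, this change has $L^2$ norm $O(e^{-p\lambda_t/2})$. By Efron–Stein and (10),
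$$\operatorname{Var}F\le\pi\sum_{i\in\mathcal V}\Big(\sum_{t\ni i}O(e^{-p\lambda_t/2})\Big)^2=O(K\log^2N).$$
So $\imath=\mathbb E\imath+o(K\log N)$ w.h.p.

By Markov's inequality, $\prod_tQ_t(y_t)\le N\Pr[\mathbf y]$ w.h.p. Also $|S|\ge(1-3\eta)K$ w.h.p. Bayes' rule now gives
$$\log\rho\le-(1-3\eta)K\log(N/K)+\imath+\log N\le-(\eta-o(1))K\log N,$$
which is below $-2\log N$.

*Step 3: failure of (12).* Let $X_i$ be the indicator of $i\in S$, and define
$$\beta_i=X_i\min\Big\{1,\frac{\Pr[\mathbf y\mid S\setminus\{i\}]}{\Pr[\mathbf y\mid S]}\Big\},\qquad\beta=\sum_i\beta_i.$$
Then $\mathbb E\beta_i=\pi\,\mathbb E\phi(Z')$, where $Z'_t$ counts the defectives other than $i$ in a test $t\ni i$. The law of $Z'_t$ does not depend on $i$. Put $C_t=\sup_s[-\log\mathbb Eg_s(Z'_t)]$, with $C_t=0$ for empty tests.

Poisson approximation gives $\lambda_tC_t\le\bar J(\lambda_t)+O(\pi\lambda_t)$, while $g_s(z)\ge\max\{u,1-u^z\}$ gives $C_t=O(e^{-p\lambda_t})$. Use the first bound when $\lambda_t\le\pi^{-1/2}$ and the second otherwise. This shows that $\lambda_tC_t\le\bar J(\lambda_t)+o(1)$ uniformly. By Proposition 7 and Jensen's inequality,
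$$\mathbb E\beta\ge N^{-o(1)}\,\pi|\mathcal V|\exp\Big(-\frac{\sum_t\lambda_tC_t}{\pi|\mathcal V|}\Big)\ge N^{2\eta-o(1)}.$$
The last step uses $\pi|\mathcal V|\ge(1-3\eta)K$ and the failure of (12).

We next show that $\beta$ is concentrated. Write $i\sim j$ if the two items are equal or share a test. Let $\mathcal F$ be the event that no test has more than $\log^3N$ defectives, which fails with probability $N^{-\omega(1)}$. There is an integer $R=O(\log^8N)$ such that each $i$ has at most $R/\pi$ items $j\sim i$, of which at most $R$ are defective on $\mathcal F$.

Apply Efron–Stein with one variable per item, consisting of its status and its activations. Let the superscript $(j)$ denote the value after making $j$ non-defective. On $\mathcal F$,
$$(\beta-\beta^{(j)})^2\le RX_j\sum_{i\sim j}\big(\beta_i+\beta_i^{(j)}\big),\qquad\sum_jX_j\sum_{i\sim j}\beta_i\le R\beta.$$
Moreover,
$$\mathbb E[X_j\beta_i^{(j)}]=\frac\pi{1-\pi}\,\mathbb E[(1-X_j)\beta_i]\le2\pi\,\mathbb E\beta_i.$$
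Therefore $\operatorname{Var}\beta\le3R^2\,\mathbb E\beta+o(1)$, and $\beta\ge N^\eta$ w.h.p.

On $\mathcal F$, greedy colouring splits $S$ into $R$ classes such that no two items of a class share a test. Some class $T$ has $\sum_{i\in T}\beta_i\ge\beta/R$. The likelihood ratios for removing items of $T$ multiply, and removing items only increases the prior probability. Summing over the subsets of $T$ gives
$$1/\rho\ge\prod_{i\in T}(1+\beta_i)\ge2^{\beta/R}\ge N^2.$$

*Step 4: conclusion.* Suppose that both (11) and (12) hold, and take $\lambda$ from (9). Adding the inequalities gives $M(I(\lambda)+J(\lambda))\ge(1-10\eta)K\log N$. Since $M=O(K\log N)$, the numbers $\lambda$, $I(\lambda)$ and $J(\lambda)$ are bounded below by a positive constant depending only on $p$. Dividing (11) by $I(\lambda)$ and (12) by $J(\lambda)$ yields $M\ge M^*-O(\eta K\log N)$. For small $\eta$, this contradicts $M\le(1-\varepsilon)M^*$. ∎

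### B. Universal Scenario

Here the defective set may depend on the sampling matrix. We use this freedom to hide one item by spreading its activations over many others.

**Theorem 9.** *Fix $\varepsilon>0$. Let $K\ge3$ and $p=p(N)\in(0,1)$ satisfy $K^2/p\le N^{1-\varepsilon}$. If all sets of at most $K$ items are simultaneously recovered with probability at least $0.9$, then*
$$M=\Omega\Big(\frac{K^2\log N}{p\log(K/p)}\Big),$$
*with a constant depending only on $\varepsilon$.*

*Proof.* Fix the randomness of the design and decoder so that the success probability remains at least $0.9$. Write $A=\mathbf M^{(s)}$, and put
$$k=\Big\lfloor\frac{K-1}2\Big\rfloor,\quad\pi=\frac k{20N},\quad\lambda_t=\pi|t|,\quad s=\frac{40pM}k,\quad r=\Big\lceil\frac{80s}k\Big\rceil.$$
We derive a contradiction from
$$r\le\tfrac\varepsilon{10}\log N\qquad\text{and}\qquad(K^2/p)^r\le N/20.\tag{13}$$
This suffices. If (13) fails and $N$ is large, then $r\ge2$ and $r=\Omega(\log N/\log(K/p))$, while $3200pM/k^2\ge r-1$.

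*The hidden item.* Say that an item *owns* a set of tests if it is the only item that is active in all of them. There are at most $(K^2/p)^r$ sets of at most $r$ tests, so at most $N/20$ items own such a set. The average over $i$ of $\sum_{t\ni i}p/(1+\lambda_t)$ is at most $s/2$. Hence we can fix an item $i$ that owns such a set with probability at most $0.1$ and satisfies
$$\sum_{t\ni i}\frac p{1+\lambda_t}\le s.$$

*The items that hide it.* For $j\ne i$, put
$$\kappa_j=\sum_{t\ni i,j}\frac p{(1+\lambda_t)^2},\qquad w_j=1+\frac{\kappa_j}r.$$
Then $\kappa_j\le s$ and $\pi\sum_j\kappa_j\le s$. Form $S_1$ by including each $j\ne i$ independently with probability $\pi w_j\le1$. We have $\mathbb E|S_1|\le k/20+s/r\le k/10$.

For $t\ni i$, let $\omega_t=\sum_{j\in S_1\cap t}1/w_j$. Its mean is $\lambda_t-\pi$ and its variance is at most $\lambda_t$. Call $t$ *weak* if $\omega_t<(1+\lambda_t)/4$. This has probability at most $8/(1+\lambda_t)$, by Chebyshev's inequality if $\lambda_t\ge7$ and trivially otherwise.

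*The coupling.* For each non-weak $t\ni i$ and each $j\in S_1\cap t$, put $\sigma_{tj}=1/(w_j\omega_t)$. Draw independent bits $\xi_{tj}$ with mean $1-u^{\sigma_{tj}}$, and set $A_{ti}=\bigvee_j\xi_{tj}$. Draw all other entries of $A$ independently as usual, and let $\sigma_{tj}=\xi_{tj}=0$ for all other pairs.

Since $\sum_j\sigma_{tj}=1$ in each non-weak test, $A$ has the correct law and is independent of $S_1$. Define $A'_{tj}=A_{tj}\vee\xi_{tj}$ for $j\ne i$. We claim that the law of $A'$ is within $o(1)$, in total variation, of the law of $A$ with column $i$ removed.

Given $S_1$, the entries of $A'$ on the contacts are independent with means $p+\delta_{tj}$, where $0\le\delta_{tj}\le ua\sigma_{tj}$. Let tildes refer to an independent copy of $S_1$. Since $a^2u\le p^2$,
$$\frac{\delta_{tj}\tilde\delta_{tj}}{pu}\le p\,\sigma_{tj}\tilde\sigma_{tj}\le\frac{16p}{w_j^2(1+\lambda_t)^2}.$$
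Put $x_j=16\kappa_j/w_j^2$, and note that $x_j\le4r$. The $\chi^2$-divergence between the two laws satisfies
$$1+\chi^2=\mathbb E\prod_{t,j}\Big(1+\frac{\delta_{tj}\tilde\delta_{tj}}{pu}\Big)\le\mathbb E\prod_{j\in S_1\cap\tilde S_1}e^{x_j}=\prod_j\big(1+\pi^2w_j^2(e^{x_j}-1)\big).$$
The last product is at most $\exp(16\pi se^{4r})\le\exp(e^{5r}K^2/N)$, which is $1+o(1)$ by (13). This proves the claim.

*The contradiction.* Let $B$ be the set of weak tests in which $i$ is active. Then $\mathbb E|B|\le8s\le rk/10$. Each of the following five events has probability at least $0.9-o(1)$, so they can occur together:

1. All sets of at most $K$ items are decoded correctly under $A$.
2. All such sets avoiding $i$ are decoded correctly under $A'$.
3. $|S_1|\le k$.
4. $|B|\le rk$.
5. Item $i$ owns no set of at most $r$ tests in $A$.

Split $B$ into at most $k$ sets of size at most $r$. By the fifth event, each of them is covered by a column of $A$ other than $i$. Let $S_2$ consist of these columns. The outcome of $S_1\cup S_2$ under $A'$ then equals the outcome of $S_1\cup S_2\cup\{i\}$ under $A$. These two sets are distinct and have at most $K$ items, which contradicts the first two events. ∎

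## VIII. Conclusion

For every fixed activation probability $p\in(0,1)$ and every growing sublinear $K$, the optimal number of per-instance tests is $(1+o(1))M^*$. A decoder with nearly linear running time attains it, and no non-adaptive design does better. In the universal scenario, the optimal number is $\Theta(K^2/p)$ when $K=N^\theta$ and $K^2/p\le N^{1-\varepsilon}$.

We have not determined the per-instance constant when $p$ tends to zero together with $N$, nor the universal order when $K^2/p$ exceeds $N^{1-\varepsilon}$. For fixed $p$ and $K=N^{o(1)}$, our universal bounds differ by a factor $O(\log K)$, the same gap as in the classical bounds for disjunct matrices.
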